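\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage,parskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Gsp}{\mathcal{G}}
\newcommand{\Ksp}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\ovot}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{Weak containment of dynamical W$^*$-correspondences by a convexity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a locally compact quantum group acting on von Neumann algebras $A$ and $B$. De Commer and De Ro characterized weak containment of $\G$-equivariant $A$-$B$-correspondences by means of approximately equivariant nets of contractive $B$-module maps. We give a short proof of this theorem, based on Mazur's theorem and the Jordan decomposition of a hermitian functional. It needs no weights, no quasi-multipliers and no quantum group theory. The same argument shows that weak containment amounts to the existence of a single completely positive map. From this we obtain direct proofs of their results on amenable actions and on crossed products.
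\end{abstract}

\maketitle

\section*{Introduction}

Weak containment, for group representations as well as for bimodules over von Neumann algebras, is defined by approximating the coefficients of \emph{vectors}. For bimodules it is often better to work with bounded \emph{module maps}, since these can be composed and tensored. The passage from vectors to module maps goes back to \cite{ADH90,AD95}. It was carried over in \cite{DCDR24} to the following setting.

Let $\G=(M,\Delta)$ be a locally compact quantum group with unitary antipode $R$. A \emph{$\G$-W$^*$-algebra} is a von Neumann algebra $A$ with a faithful normal unital $*$-homomorphism $\alpha:A\to A\ovot M$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. We fix two of them, $(A,\alpha)$ and $(B,\beta)$.

\begin{Def}
A \emph{$\G$-$A$-$B$-correspondence} is a Hilbert space $\Hsp$ carrying a normal unital $*$-representation $\pi$ of $A$, a normal unital anti-$*$-representation $\rho$ of $B$ commuting with $\pi$, and a unitary $U\in B(\Hsp)\ovot M$, such that $(\id\otimes\Delta)U=U_{12}U_{13}$ and
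\begin{equation}\label{EqCov}
U(\pi(a)\otimes1)U^*=(\pi\otimes\id)\alpha(a),\qquad U^*(\rho(b)\otimes1)U=(\rho\otimes R)\beta(b),\qquad a\in A,\ b\in B.
\end{equation}
\end{Def}

We write $U(\omega)=(\id\otimes\omega)U$ for $\omega\in M_*$. Operators on $\Hsp$ act diagonally on $\Hsp^\infty=\oplus_1^\infty\Hsp$, with no change of notation.

\begin{Def}[{\cite[Definitions 2.23 and 3.1]{DCDR24}}]\label{DefWeak}
A $\G$-$A$-$B$-correspondence $\Gsp$ is \emph{weakly contained} in another one $\Hsp$, written $\Gsp\preccurlyeq\Hsp$, if the following holds. Given $\varepsilon>0$, vectors $\xi_1,\dots,\xi_n\in\Gsp$ and finitely many triples $(a,\omega,b)\in A\times M_*\times B$, there are $\eta_1,\dots,\eta_n\in\Hsp^\infty$ with $\|\eta_j\|\le\|\xi_j\|$ such that, for these triples and all $j,k$,
\[
|\langle\xi_j,\pi_\Gsp(a)U_\Gsp(\omega)\rho_\Gsp(b)\xi_k\rangle-\langle\eta_j,\pi_\Hsp(a)U_\Hsp(\omega)\rho_\Hsp(b)\eta_k\rangle|<\varepsilon.
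\]
\end{Def}

Let $X_B(\Gsp,\Hsp)$ be the space of bounded right $B$-module maps $\Gsp\to\Hsp$, and put $\alpha_X(y)=U_\Hsp(y\otimes1)U_\Gsp^*$. Our main purpose is to give a short proof of the following result, which is \cite[Theorem 3.7]{DCDR24}.

\begin{Theorem*}[Theorem \ref{TheoMain}]
One has $\Gsp\preccurlyeq\Hsp$ if and only if there is a net of contractions $y_i\in X_B(\Gsp,\Hsp^\infty)$ such that
\begin{equation}\label{EqMain}
(y_i^*\pi_\Hsp(a)\otimes1)\alpha_X(y_i)\to\pi_\Gsp(a)\otimes1\quad\sigma\text{-weakly, for all }a\in A.
\end{equation}
\end{Theorem*}

The original proof is the only one we know of. It constructs a universal C$^*$-algebra $C^\G(A,B)$, realizes $A$ and $B$ as quasi-multipliers of it, and compares two topologies on its representations. Module maps are then obtained from vectors which are bounded with respect to a suitably chosen weight. Their norms are not controlled, so they are renormalized by an adaptation of \cite[Lemma 2.2]{ADH90}. A last approximation passes from $L^2(B)^n$ to $\Gsp$. See \cite[Theorems 2.13, 2.16, 2.28 and Lemmas 2.27, 3.3--3.6]{DCDR24}.

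All these steps can be avoided by using convexity \emph{before} any module map is constructed. Mazur's theorem makes the functionals of $(\xi_j)$ and $(\eta_j)$ on $M_n(B^{\mathrm{op}})$ close in norm. This alone produces a module map which nearly sends each $\xi_j$ to $\eta_j$, and which is contractive from the start.

The two tools are classical. This use of Mazur's theorem is Day's trick \cite{Day57}, and Lemma \ref{LemBures} is a variant of the estimates for the Bures distance in \cite{Bur69,Ara70}. What we add is their application to the present problem, together with Lemma \ref{LemDrop}.

The method also shows that $\Gsp\preccurlyeq\Hsp$ if and only if some ucp map $B(\Hsp)\to B(\Gsp)$ carries the structure of $\Hsp$ onto that of $\Gsp$ (Theorem \ref{TheoUCP}). The `only if' part of this is \cite[Corollary 3.8]{DCDR24}. With the converse at hand, the other results on weak containment announced in the introduction of \cite{DCDR24} have short proofs as well. In particular, we need neither the Reiter property of \cite{BC22} for amenable actions, nor the Connes fusion product for crossed products. No statement of \cite{DCDR24} is used in our proofs, and the construction of $C^\G(A,B)$ is not repeated, as we have no need for it.

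The paper is organized as follows. The \emph{first section} lists the facts on quantum groups needed for the applications. The \emph{second section} is independent of it, and proves the main theorem and its completely positive version. The \emph{third section} treats amenability, and the \emph{fourth section} treats crossed products. The \emph{fifth section} is a brief outlook.

\textbf{Notations and conventions}

Inner products are linear in the second variable. We put $\omega_{\xi,\eta}=\langle\xi,\,\cdot\,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$, and we use leg numbering. No separability is assumed.

We abbreviate unital (contractive) completely positive to ucp (ccp), and refer to \cite[Chapter 1]{BO08} for multiplicative domains and Arveson's extension theorem. If a ccp map $\phi$ sends a unitary $T$ to a unitary, then $1=\phi(T)^*\phi(T)\le\phi(1)\le1$. So $\phi$ is unital, and $T$ lies in its multiplicative domain. For a ccp map $E:B(\Hsp)\to B(\Gsp)$, normal or not, and a Hilbert space $L$, the ccp map $E\otimes\id:B(\Hsp\otimes L)\to B(\Gsp\otimes L)$ is defined by $(\id\otimes\omega)(E\otimes\id)=E\circ(\id\otimes\omega)$ for $\omega\in B(L)_*$.

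Finally, $A_{\mathrm s}$ is the norm-closed linear span of the elements $(\id\otimes\omega)\alpha(a)$, and similarly for $B_{\mathrm s}$.

\section{Locally compact quantum groups}\label{SecPrel}

The following facts are from \cite{KV00,KV03}, in the conventions of \cite{DCDR24}. Put $L=L^2(\G)$. Let $\hat M$ and $\check M=\hat M'$ be the left and right group von Neumann algebras, and let $\check\G=(\check M,\check\Delta)$ be the dual. One has $M\cap\hat M=M\cap\check M=\C$, so
\begin{equation}\label{EqGen}
(M'\cup\check M)''=(M'\cup\hat M)''=B(L).
\end{equation}
Let $J,\check J$ be the modular conjugations of $M,\check M$, and let $u$ be the fundamental symmetry, a self-adjoint unitary multiple of $\check JJ$. The unitary antipodes of $\G$ and $\check\G$ are the restrictions of the maps $R(x)=\check Jx^*\check J$ and $\check R(x)=Jx^*J$ on $B(L)$. The multiplicative unitaries
\[
V\in\check M\ovot M,\qquad W\in M\ovot\hat M,\qquad\wW=(u\otimes u)W(u\otimes u)\in M'\ovot\check M
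\]
have $\sigma$-weakly dense slices in each of their legs. For $x\in M$ and $y\in\check M$, they satisfy
\begin{gather}
\Delta(x)=V(x\otimes1)V^*=W^*(1\otimes x)W,\qquad\check\Delta(y)=V^*(1\otimes y)V=\wW(y\otimes1)\wW^*,\label{EqCoprod}\\
(\id\otimes\Delta)V=V_{12}V_{13},\qquad(\check\Delta\otimes\id)V=V_{13}V_{23},\label{EqPent}\\
(R\otimes R)V=W_{21}=(u\otimes1)V(u\otimes1),\qquad(\check R\otimes R)V=V,\qquad(R\otimes\check R)\wW=\wW.\label{EqAnti}
\end{gather}
Also, $\Delta R=(R\otimes R)\Delta^{\mathrm{op}}$ on $M$.

By \cite{Vae01}, the standard bimodule $L^2(A)$ is a $\G$-$A$-$A$-correspondence for the canonical unitary implementation $U_\alpha$ of $\alpha$. The crossed product $A^\rtimes\subseteq A\ovot B(L)$ is generated by $\alpha(A)$ and $1\otimes\check M$. It carries the dual $\check\G$-action $z\mapsto\wW_{23}z_{12}\wW_{23}^*$, which fixes $\alpha(A)$ and restricts to $\check\Delta$ on $\check M$. The space $A_{\mathrm s}$ is $\sigma$-weakly dense in $A$ \cite[Corollary 2.7]{KS15}.

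\section{Weak containment}

\subsection{From vectors to module maps}

\begin{Lem}\label{LemBures}
Let a unital C$^*$-algebra $N$ be unitally represented on Hilbert spaces $\Gsp$ and $\Hsp$. For all $\xi\in\Gsp$ and $\eta\in\Hsp$, there is an $N$-linear contraction $y:\Gsp\to\Hsp$ with
\[
\|y\xi-\eta\|^2\le\|\omega_\eta-\omega_\xi\|_{N^*}.
\]
\end{Lem}
\begin{proof}
Let $(\Ksp,\zeta)$ be the GNS construction of the positive part of the hermitian functional $\omega_\eta-\omega_\xi$. Then $\|\zeta\|^2\le\|\omega_\eta-\omega_\xi\|_{N^*}$, and
\[
\|x\eta\|^2\le\|x\xi\|^2+\|x\zeta\|^2,\qquad x\in N.
\]
So $x\xi\oplus x\zeta\mapsto x\eta$, extended by zero on the orthogonal complement, defines an $N$-linear contraction $t:\Gsp\oplus\Ksp\to\Hsp$. Its restriction $y$ to $\Gsp$ satisfies $\eta-y\xi=t(0\oplus\zeta)$.
\end{proof}

Let $\Gsp,\Hsp$ carry normal unital anti-$*$-representations of $B$. Consider a set $S\subseteq B(\Gsp)\times B(\Hsp)$ of pairs $s=(s_\Gsp,s_\Hsp)$ which contains all $(\rho_\Gsp(b),\rho_\Hsp(b))$. We call $S$ \emph{approximable} if, for every $n$ and $\xi\in\Gsp^n$, there is a net $\eta^i\in(\Hsp^\infty)^n$ with
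\[
\langle\eta^i_j,s_\Hsp\eta^i_k\rangle\to\langle\xi_j,s_\Gsp\xi_k\rangle,\qquad s\in S,\ 1\le j,k\le n.
\]

\begin{Prop}\label{PropKey}
If $S$ is approximable, there is a net of contractions $y_i\in X_B(\Gsp,\Hsp^\infty)$ such that $y_i^*s_\Hsp y_i\to s_\Gsp$ $\sigma$-weakly for all $s\in S$.
\end{Prop}
\begin{proof}
Fix $\xi\in\Gsp^n$, a finite subset $F\subseteq S$ and $\varepsilon>0$. The von Neumann algebra $N=M_n(B^{\mathrm{op}})$ acts normally on $\Gsp^n$ and $(\Hsp^\infty)^n$. For $\eta\in(\Hsp^\infty)^n$, put
\[
c(\eta)=\bigl(\omega_\eta,\ (\langle\eta_j,s_\Hsp\eta_k\rangle)_{s\in F,\,j,k\le n}\bigr)\in N_*\oplus\C^{|F|n^2},
\]
and define $c(\xi)$ in the same way using $s_\Gsp$. The $c(\eta)$ form a convex set, since $\Hsp^\infty\oplus\Hsp^\infty\cong\Hsp^\infty$. By assumption, $c(\xi)$ lies in the weak closure of this set. By Mazur's theorem it lies in the norm closure. So there is an $\eta$ with
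\[
\|\omega_\eta-\omega_\xi\|_{N_*}\le\varepsilon^2,\qquad|\langle\eta_j,s_\Hsp\eta_k\rangle-\langle\xi_j,s_\Gsp\xi_k\rangle|\le\varepsilon\quad(s\in F,\ j,k\le n).
\]
Lemma \ref{LemBures} gives an $N$-linear contraction $\Gsp^n\to(\Hsp^\infty)^n$ which sends $\xi$ to within $\varepsilon$ of $\eta$. As it commutes with the matrix units, it equals $y\oplus\dots\oplus y$ for a contraction $y\in X_B(\Gsp,\Hsp^\infty)$. Hence $\|y\xi_j-\eta_j\|\le\varepsilon$ for all $j$, and
\[
|\langle\xi_j,(y^*s_\Hsp y-s_\Gsp)\xi_k\rangle|\le\varepsilon+\varepsilon\|s_\Hsp\|(2\|\xi\|+\varepsilon),\qquad s\in F,\ j,k\le n.
\]
Since $\xi$, $F$ and $\varepsilon$ were arbitrary, we obtain a net of contractions for which the convergence holds weakly, and hence $\sigma$-weakly.
\end{proof}

From now on, $\Gsp$ and $\Hsp$ are $\G$-$A$-$B$-correspondences. Definition \ref{DefWeak} does not mention the operators $\rho(b)$ on their own, but it controls them nevertheless.

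\begin{Lem}\label{LemDrop}
If $\Gsp\preccurlyeq\Hsp$, the pairs $(\pi_\Gsp(a)U_\Gsp(\omega),\pi_\Hsp(a)U_\Hsp(\omega))$ and $(\rho_\Gsp(b),\rho_\Hsp(b))$ form an approximable set.
\end{Lem}
\begin{proof}
Send $\xi_j$ to $\eta_j$ in Definition \ref{DefWeak}, and all other vectors to $0$. This gives a net of (non-linear) maps $t_i:\Gsp\to\Hsp^\infty$ with $\|t_i\xi\|\le\|\xi\|$ and
\[
\langle t_i\xi,\pi_\Hsp(a)U_\Hsp(\omega)\rho_\Hsp(b)t_i\xi'\rangle\to\langle\xi,\pi_\Gsp(a)U_\Gsp(\omega)\rho_\Gsp(b)\xi'\rangle
\]
for all $\xi,\xi',a,\omega,b$. It remains to show that $\langle t_i\xi,\rho_\Hsp(b)t_i\xi'\rangle\to\langle\xi,\rho_\Gsp(b)\xi'\rangle$.

Fix a unit vector $\zeta\in L^2(\G)$, and write $U_\Gsp(\xi\otimes\zeta)=\sum_k\xi_k\otimes\zeta_k$ with the $\zeta_k$ orthonormal. Put $v_i=\sum_kt_i\xi_k\otimes\zeta_k$, so that $\|v_i\|\le\|\xi\|$. The tails of this series are small uniformly in $i$, and therefore
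\begin{equation}\label{EqDrop}
\langle v_i,U_\Hsp(\rho_\Hsp(b)t_i\xi'\otimes\zeta)\rangle\to\sum_k\langle\xi_k,U_\Gsp(\omega_{\zeta_k,\zeta})\rho_\Gsp(b)\xi'\rangle=\langle\xi,\rho_\Gsp(b)\xi'\rangle.
\end{equation}
For $b=1$ and $\xi'=\xi$, this says that two vectors of norm at most $\|\xi\|$ have inner product tending to $\|\xi\|^2$. Hence $\|v_i-U_\Hsp(t_i\xi\otimes\zeta)\|\to0$. Replacing $v_i$ by $U_\Hsp(t_i\xi\otimes\zeta)$ in \eqref{EqDrop} finishes the proof.
\end{proof}

\begin{Theorem}\label{TheoMain}
One has $\Gsp\preccurlyeq\Hsp$ if and only if there is a net of contractions $y_i\in X_B(\Gsp,\Hsp^\infty)$ satisfying \eqref{EqMain}.
\end{Theorem}
\begin{proof}
Multiply \eqref{EqMain} on the right by $U_\Gsp$ and slice. As the net is bounded, \eqref{EqMain} is equivalent to
\begin{equation}\label{EqSliced}
y_i^*\pi_\Hsp(a)U_\Hsp(\omega)y_i\to\pi_\Gsp(a)U_\Gsp(\omega)\quad\sigma\text{-weakly},\qquad a\in A,\ \omega\in M_*.
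\end{equation}
If $\Gsp\preccurlyeq\Hsp$, such a net exists by Lemma \ref{LemDrop} and Proposition \ref{PropKey}. Conversely, given such a net, the vectors $\eta_j=y_i\xi_j$ satisfy Definition \ref{DefWeak} for large $i$, because $\rho_\Hsp(b)y_i=y_i\rho_\Gsp(b)$.
\end{proof}

\begin{Rem}
The only property of $U_\Gsp$ and $U_\Hsp$ used above is that they are unitary.
\end{Rem}

\subsection{Completely positive maps}

The next corollary belongs to a known family of results on approximating bimodule maps by elementary ones; see \cite{EK87,Mag22}.

\begin{Cor}\label{CorElem}
Let $\Gsp,\Hsp$ be Hilbert spaces with normal unital anti-$*$-representations of $B$, and let $E:B(\Hsp)\to B(\Gsp)$ be ucp with $E\rho_\Hsp=\rho_\Gsp$. Then there are contractions $y_i\in X_B(\Gsp,\Hsp^\infty)$ with $y_i^*xy_i\to E(x)$ $\sigma$-weakly for all $x\in B(\Hsp)$.
\end{Cor}
\begin{proof}
For $\xi\in\Gsp^n$, the functional $(x_{jk})\mapsto\sum_{j,k}\langle\xi_j,E(x_{jk})\xi_k\rangle$ on $B(\Hsp^n)$ is positive. So it is a weak$^*$ limit of normal positive functionals, and each of these is given by a vector in $(\Hsp^\infty)^n$. Thus the pairs $(E(x),x)$ form an approximable set, and Proposition \ref{PropKey} applies.
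\end{proof}

For a correspondence $\Hsp$, let $C_\Hsp$ be the C$^*$-algebra generated by the $\pi(a)U(\omega)\rho(b)$ with $a\in A_{\mathrm s}$, $\omega\in M_*$ and $b\in B_{\mathrm s}$. In the language of \cite{DCDR24}, this is the image of $C^\G(A,B)$ on $\Hsp$. Condition (3) below is thus the second definition of weak containment used there, and Theorem \ref{TheoMain} holds for that definition as well.

\begin{Theorem}\label{TheoUCP}
The following are equivalent.
\begin{enumerate}
\item $\Gsp\preccurlyeq\Hsp$.
\item There is a ucp map $E:B(\Hsp)\to B(\Gsp)$ with $E\pi_\Hsp=\pi_\Gsp$, $E\rho_\Hsp=\rho_\Gsp$ and $(E\otimes\id)U_\Hsp=U_\Gsp$.
\item There is a $*$-homomorphism $C_\Hsp\to C_\Gsp$ sending each generator to the corresponding one.
\end{enumerate}
\end{Theorem}
\begin{proof}
Suppose that $E$ is ccp and $E(U_\Hsp(\omega))=U_\Gsp(\omega)$ for all $\omega$. Then $(E\otimes\id)U_\Hsp=U_\Gsp$. So $E$ is unital and $U_\Hsp$ is in the multiplicative domain of $E\otimes\id$. Slicing gives
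\begin{equation}\label{EqMult}
E(xU_\Hsp(\omega))=E(x)U_\Gsp(\omega),\qquad E(U_\Hsp(\omega)x)=U_\Gsp(\omega)E(x),\qquad x\in B(\Hsp).
\end{equation}
As $U_\Gsp$ is unitary, either of these families of identities determines $E(x)$.

$(1)\Rightarrow(2)$. Take $y_i$ as in \eqref{EqSliced}, and let $E$ be a point-$\sigma$-weak cluster point of the maps $x\mapsto y_i^*xy_i$. By \eqref{EqSliced} and \eqref{EqMult}, $E\pi_\Hsp=\pi_\Gsp$. Moreover, $E(\rho_\Hsp(b))=E(1)\rho_\Gsp(b)=\rho_\Gsp(b)$.

$(2)\Rightarrow(1)$. By \eqref{EqMult}, the net of Corollary \ref{CorElem} satisfies \eqref{EqSliced}.

$(2)\Rightarrow(3)$. The multiplicative domain of $E$ contains $\pi_\Hsp(A)$, $\rho_\Hsp(B)$ and, by \eqref{EqMult}, all $U_\Hsp(\omega)$.

$(3)\Rightarrow(2)$. Extend the $*$-homomorphism to a ccp map $E$ on $B(\Hsp)$ by Arveson's theorem. Since $A_{\mathrm s}$ and $B_{\mathrm s}$ contain the unit, \eqref{EqMult} applies. It gives $E\pi_\Hsp=\pi_\Gsp$ on $A_{\mathrm s}$ and $E\rho_\Hsp=\rho_\Gsp$ on $B_{\mathrm s}$. For arbitrary $a\in A$, the slices of $\alpha(a)$ lie in $A_{\mathrm s}$, so
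\[
U_\Gsp(E(\pi_\Hsp(a))\otimes1)U_\Gsp^*=(E\otimes\id)(\pi_\Hsp\otimes\id)\alpha(a)=(\pi_\Gsp\otimes\id)\alpha(a)=U_\Gsp(\pi_\Gsp(a)\otimes1)U_\Gsp^*.
\]
Hence $E\pi_\Hsp=\pi_\Gsp$ on $A$. The second identity in \eqref{EqCov} gives $E\rho_\Hsp=\rho_\Gsp$ on $B$ in the same way.
\end{proof}

\section{Amenability}

The following is \cite[Theorem 4.3]{DCDR24}. Given Theorem \ref{TheoUCP}, we argue as is done there.

\begin{Theorem}\label{TheoIncl}
Let $A\subseteq B$ be an equivariant inclusion with $L^2(A)\preccurlyeq{}_AL^2(B)_A$. Then there is a conditional expectation $P:B\to A$ with $(P\otimes\id)\beta=\alpha P$.
\end{Theorem}
\begin{proof}
Take $E$ as in Theorem \ref{TheoUCP}(2), and let $P$ be its restriction to $B$. By multiplicative domains, $P(B)$ commutes with $\rho_A(A)$, so $P(B)\subseteq A$. For the same reason, $(P\otimes\id)(U_\beta(b\otimes1)U_\beta^*)=U_\alpha(P(b)\otimes1)U_\alpha^*$.
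\end{proof}

Now let $\G=G$ be a locally compact group with right Haar measure, and let $V_g$ denote right translation on $L^2(G)$. The elements $\alpha(a)$ and $U_\alpha$ are the functions $g\mapsto\alpha_g(a)$ and $g\mapsto U_g$, where $U_g$ is the canonical implementation of $\alpha_g$. We equip $A\ovot L^\infty(G)$ with the action $\id\otimes\Delta$, that is, $g\mapsto\Ad(1\otimes V_g)$.

The next result is \cite[Theorem 4.10]{DCDR24}, whose proof invokes \cite[Theorem 1.1]{BC22}. We follow the scheme of \cite{AD87,BC22}, which is modelled on the classical proof of Reiter's property. Corollary \ref{CorElem} takes the place of their density lemma, and a density argument in $L^1(G)$ gives uniformity on compact sets. We use the standard form \cite{Haa75}. Each normal positive functional $\varphi$ has a vector $\varphi^{1/2}$ in the positive cone, canonical implementations permute these vectors, and $\|\varphi^{1/2}-\psi^{1/2}\|^2\le\|\varphi-\psi\|$.

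\begin{Theorem}\label{TheoGroup}
One has $L^2(A)\preccurlyeq{}_{\alpha(A)}(L^2(A)\otimes L^2(G))_{\alpha(A)}$ if and only if there is a $G$-equivariant conditional expectation $A\ovot L^\infty(G)\to\alpha(A)\cong A$. Equivariance may be understood either pointwise or as in Theorem \ref{TheoIncl}.
\end{Theorem}
\begin{proof}
Weak containment gives an expectation $P$ as in Theorem \ref{TheoIncl}. It intertwines the integrated actions of all $f\in L^1(G)$. Applying this to $f*\delta_g$ and $f$, and letting $f$ vary, we see that $P$ intertwines the actions of each $g\in G$.

Conversely, suppose that a pointwise equivariant expectation exists. After conjugation by $U_\alpha^*$, the correspondence $L^2(A)\otimes L^2(G)$ has $A$ acting on the first leg and $G$ acting by $U_g\otimes V_g$. The expectation becomes a ucp map $P:A\ovot L^\infty(G)\to A$ with $P(a\otimes1)=a$ and $P\gamma_g=\alpha_gP$, where $\gamma_g=\Ad(U_g\otimes V_g)$. Let $Z$ be the center of $A$, and put $N=Z\ovot L^\infty(G)$. As $P$ is $A$-bimodular, $P(N)\subseteq Z$.

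\emph{Step 1: pointwise invariance.} Let $\mathcal C$ be the convex set of normal positive contractive $Z$-linear maps $N\to Z$. The group acts on $\mathcal C$ by $g\cdot\Phi=\alpha_g\Phi\gamma_g^{-1}$. Extend $P|_N$ to a ucp map $B(L^2(N))\to B(L^2(Z))$ and apply Corollary \ref{CorElem} with $B=Z$. Since $Z'=Z$ on $L^2(Z)$, we obtain $\Phi_i\in\mathcal C$ converging to $P|_N$ pointwise $\sigma$-weakly. Then $\varphi\circ(g\cdot\Phi_i-\Phi_i)\to0$ weakly in $N_*$ for $\varphi\in Z_*$. By Mazur's theorem, after passing to convex combinations, we may assume that
\begin{equation}\label{EqDay}
\Phi_i(1)\to1\ \ \sigma\text{-weakly},\qquad\|\varphi\circ(g\cdot\Phi_i-\Phi_i)\|\to0\quad(g\in G,\ \varphi\in Z_*).
\end{equation}
For fixed $g$, the last convergence is uniform for $\varphi$ in norm-compact sets, by boundedness.

\emph{Step 2: uniform invariance.} For $f\in L^1(G)$, put $f\cdot\Phi=\int f(g)\,g\cdot\Phi\,dg$. If $f\in C_c(G)$ and $h\in G$, then \eqref{EqDay} gives
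\[
\|\varphi\circ((f*\delta_h-f)\cdot\Phi_i)\|\le\int|f(g)|\,\|(\varphi\circ\alpha_g)\circ(h\cdot\Phi_i-\Phi_i)\|\,dg\to0.
\]
The functions $f*\delta_h-f$ span a dense subspace of $L^1_0=\{f\in L^1(G)\mid\int f=0\}$, because a right invariant element of $L^\infty(G)$ is constant. So the uniformly bounded maps $f\mapsto\varphi\circ(f\cdot\Phi_i)$ tend to $0$ uniformly on compact subsets of $L^1_0$.

Fix a probability density $f_0$, and put $\Psi_i=f_0\cdot\Phi_i\in\mathcal C$. The map $g\mapsto\delta_g*f_0-f_0\in L^1_0$ is continuous. Hence $\|\varphi\circ(g\cdot\Psi_i-\Psi_i)\|\to0$ uniformly for $g$ in compact sets. We still have $\Psi_i(1)\to1$ $\sigma$-weakly.

\emph{Step 3: square roots.} For $\Psi\in\mathcal C$ and $\varphi\in Z_*^+$, the map $z\varphi^{1/2}\mapsto z(\varphi\circ\Psi)^{1/2}$, $z\in Z$, is contractive. These maps are compatible as $\varphi$ increases, since any $0\le\varphi'\le\varphi$ has the form $\varphi(z^2\,\cdot\,)$ with $z\in Z_+$. They therefore define a $Z$-linear contraction $y_\Psi:L^2(Z)\to L^2(N)=L^2(Z)\otimes L^2(G)$. With $U_g$ now the canonical implementation on $L^2(Z)$, the formula $y_\Psi\varphi^{1/2}=(\varphi\circ\Psi)^{1/2}$ gives $(U_g\otimes V_g)y_\Psi U_g^*=y_{g\cdot\Psi}$.

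Put $y_i=y_{\Psi_i}$ and $z_i(g)=y_i^*(U_g\otimes V_g)y_iU_g^*\in Z$. For a normal state $\varphi$ on $Z$,
\[
|\varphi(z_i(g))-\varphi(\Psi_i(1))|\le\|(y_{g\cdot\Psi_i}-y_{\Psi_i})\varphi^{1/2}\|\le\|\varphi\circ(g\cdot\Psi_i-\Psi_i)\|^{1/2}.
\]
So $z_i(g)\to1$ $\sigma$-weakly, uniformly for $g$ in compact sets.

With respect to an orthonormal basis of $L^2(G)$, each $y_i$ is a column with entries in $Z'=Z$. Read in $A$, it is an $A$-bimodular contraction $L^2(A)\to L^2(A)\otimes L^2(G)$, and it defines the same elements $z_i(g)\in Z$. The left hand side of \eqref{EqMain} is then the function $g\mapsto az_i(g)$, which converges $\sigma$-weakly to $a\otimes1$. We conclude by Theorem \ref{TheoMain}.
\end{proof}

\section{Crossed products and duality}

Let $\G$ again be arbitrary. The crossed product of a $\G$-$A$-$B$-correspondence $\Hsp$, as defined in \cite[Section 5.3]{DCDR24}, is $\Hsp^\rtimes=\Hsp\otimes L$ with
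\[
\pi^\rtimes(z)=(\pi\otimes\id)(z),\qquad\rho^\rtimes(z)=U(\rho\otimes R)(z)U^*,\qquad U^\rtimes=\wW_{23}.
\]
We identify $\check M$ with $1\otimes\check M$ in $A^\rtimes$ and in $B^\rtimes$. By \eqref{EqCov}, \eqref{EqCoprod} and \eqref{EqAnti},
\begin{equation}\label{EqData}
\pi^\rtimes(\alpha(a))=U(\pi(a)\otimes1)U^*,\quad\rho^\rtimes(\beta(b))=\rho(b)\otimes1,\quad(\rho^\rtimes\otimes R)V=U_{12}W_{32}U_{12}^*=W_{32}U_{13}.
\end{equation}
These formulas show on generators that $\pi^\rtimes$ and $\rho^\rtimes$ commute. Covariance holds because $\wW_{23}$ implements the dual actions, commutes with $U_{12}$ and satisfies \eqref{EqAnti}. So $\Hsp^\rtimes$ is a $\check\G$-$A^\rtimes$-$B^\rtimes$-correspondence.

To recover $\Hsp$ from $\Hsp^\rtimes$, we use one unitary. It is suggested by the relation of \cite{BS93} which expresses the flip as a product of three multiplicative unitaries. For any $\check\G$-$A^\rtimes$-$B^\rtimes$-correspondence $\Ksp$, define unitaries on $\Ksp\otimes L$ by
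\[
Y=(\pi_\Ksp\otimes\id)V,\qquad Y'=(\rho_\Ksp\otimes R)V,\qquad T_\Ksp=Y\,U_\Ksp\,(1\otimes u)\,Y'.
\]

\begin{Lem}\label{LemFlip}
There is a normal unital $*$-representation $\sigma$ of $B(L)$ on $\Ksp$ with $T_\Ksp^*(1\otimes x)T_\Ksp=\sigma(x)\otimes1$. It satisfies $\sigma=\pi_\Ksp$ on $\check M$ and $(\sigma\otimes\id)\wW=U_\Ksp$. In particular, $\sigma(x)=1\otimes x$ if $\Ksp=\Hsp^\rtimes$.
\end{Lem}
\begin{proof}
Write $T=T_\Ksp$. For $x\in\check M$, we have $Y^*(1\otimes x)Y=(\pi_\Ksp\otimes\id)\check\Delta(x)=U_\Ksp(\pi_\Ksp(x)\otimes1)U_\Ksp^*$. Since $Y'$ commutes with $\pi_\Ksp(x)\otimes1$, we get $T^*(1\otimes x)T=\pi_\Ksp(x)\otimes1$.

Next, on $\Ksp\otimes L\otimes L$, the unitary $Y_{12}$ commutes with $\wW_{23}$, and
\[
U_{\Ksp,12}^*\wW_{23}U_{\Ksp,12}=U_{\Ksp,13}\wW_{23},\qquad u_2\wW_{23}u_2=V_{32}.
\]
Covariance of $\rho_\Ksp$, together with \eqref{EqPent} and \eqref{EqAnti}, gives
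\[
U_{\Ksp,13}^*Y'_{12}U_{\Ksp,13}=(\rho_\Ksp\otimes R\otimes\check R)(V_{12}V_{32})=V_{32}Y'_{12}.
\]
Combining these, $T_{12}^*\wW_{23}T_{12}=(Y'_{12})^*U_{\Ksp,13}V_{32}Y'_{12}=U_{\Ksp,13}$.

So $x\mapsto T^*(1\otimes x)T$ maps both $\check M$ and $M'$ into $B(\Ksp)\otimes1$. All claims now follow from \eqref{EqGen}.
\end{proof}

The following is the last theorem in the introduction of \cite{DCDR24}, where it is deduced from Theorems 5.26 and 6.4. As in Section 6.1 of that paper, preservation of the Fell topology is expressed through weak containment.

\begin{Theorem}\label{TheoCross}
The functor $\Hsp\mapsto\Hsp^\rtimes$, $t\mapsto t\otimes1$, is an equivalence from the W$^*$-category of $\G$-$A$-$B$-correspondences to that of $\check\G$-$A^\rtimes$-$B^\rtimes$-correspondences. Moreover, $\Gsp\preccurlyeq\Hsp$ if and only if $\Gsp^\rtimes\preccurlyeq\Hsp^\rtimes$.
\end{Theorem}
\begin{proof}
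\emph{Weak containment.} If $E$ is as in Theorem \ref{TheoUCP}(2) for $\Gsp\preccurlyeq\Hsp$, then $E\otimes\id$ is such a map for $\Gsp^\rtimes\preccurlyeq\Hsp^\rtimes$. Indeed, it sends $U_\Hsp$ to $U_\Gsp$ and has $U_\Hsp$ in its multiplicative domain.

Conversely, let $F$ be such a map for $\Gsp^\rtimes\preccurlyeq\Hsp^\rtimes$. Then $F\otimes\id$ sends each of the four unitary factors of $T_{\Hsp^\rtimes}$ to the corresponding factor of $T_{\Gsp^\rtimes}$. So these factors lie in its multiplicative domain, and Lemma \ref{LemFlip} gives $F(1\otimes x)=1\otimes x$ for all $x\in B(L)$. Thus $F$ is a $B(L)$-bimodule map. Using matrix units, we find that $F=E\otimes\id$ for a ucp map $E:B(\Hsp)\to B(\Gsp)$. The three formulas in \eqref{EqData}, read from right to left, give $(E\otimes\id)U_\Hsp=U_\Gsp$, $E\rho_\Hsp=\rho_\Gsp$ and $E\pi_\Hsp=\pi_\Gsp$.

\emph{Fullness.} An intertwiner $\Gsp^\rtimes\to\Hsp^\rtimes$ commutes with $1\otimes\check M$ and $1\otimes M'$. By \eqref{EqGen} it has the form $t\otimes1$, and by \eqref{EqData} the map $t$ is an intertwiner. Faithfulness and normality of the functor are clear.

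\emph{Essential surjectivity.} Let $\Ksp$ be given. By Lemma \ref{LemFlip}, we may assume that $\Ksp=\Hsp\otimes L$ for a Hilbert space $\Hsp$, with $\sigma(x)=1\otimes x$. Then $Y=V_{23}$ and $U_\Ksp=\wW_{23}$.

The unitary $T_0=V\wW(1\otimes u)W_{21}$ is the one attached to the crossed product of the trivial correspondence $\C$. By Lemma \ref{LemFlip}, both $T_\Ksp$ and $T_{0,23}$ conjugate the second leg of $\Hsp\otimes L\otimes L$ into the third. So $T_{0,23}^*T_\Ksp=W_{32}^*Y'$ commutes with the second leg, that is, $Y'=W_{32}U_{13}$ for a unitary $U\in B(\Hsp)\ovot M$.

By \eqref{EqPent}, both $Y'$ and $W_{21}=(R\otimes R)V$ are unitary $\G$-representations, and hence so is $U$. Therefore $Y'=U_{12}W_{32}U_{12}^*$, which means that $\rho_\Ksp(x)=U(1\otimes R(x))U^*$ for $x\in\check M$.

As the dual actions fix $\alpha(A)$ and $\beta(B)$, the operators $\pi_\Ksp(\alpha(a))$ and $\rho_\Ksp(\beta(b))$ commute with $1\otimes M'$. So does $U$. Moreover, $\pi_\Ksp(\alpha(a))$ commutes with $U(1\otimes\hat M)U^*$, and $\rho_\Ksp(\beta(b))$ commutes with $1\otimes\check M$. By \eqref{EqGen},
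\[
\pi_\Ksp(\alpha(a))=U(\pi(a)\otimes1)U^*,\qquad\rho_\Ksp(\beta(b))=\rho(b)\otimes1
\]
for a normal unital $*$-representation $\pi$ and a normal unital anti-$*$-representation $\rho$ on $\Hsp$.

Apply $\pi_\Ksp\otimes\id$ to the identity $V_{23}\alpha(a)_{12}V_{23}^*=(\alpha\otimes\id)\alpha(a)$ in $A^\rtimes\ovot M$. Since $V_{23}U_{12}=U_{12}U_{13}V_{23}$, this gives the first relation in \eqref{EqCov}. Applying $\rho_\Ksp\otimes R$ to the same identity for $\beta$, and using $Y'=W_{32}U_{13}$, gives the second.

Finally, $(\pi\otimes\id)\alpha(a)=\pi_\Ksp(\alpha(a))$ commutes with $\rho(B)\otimes1$. Hence $\pi(A_{\mathrm s})$, and by density $\pi(A)$, commutes with $\rho(B)$. So $\Hsp$ is a $\G$-$A$-$B$-correspondence. The structures of $\Ksp$ and $\Hsp^\rtimes$ agree on generators, and therefore coincide.
\end{proof}

\section{Outlook}

By Theorem \ref{TheoUCP}, the converse of Theorem \ref{TheoIncl} is an extension problem. Given an equivariant conditional expectation $B\to A$, one must find a ucp map $B(L^2(B))\to B(L^2(A))$ which respects both actions of $A$ and sends $U_\beta$ to $U_\alpha$. For $\C\subseteq L^\infty(\G)$, this asks whether amenability of $\G$ implies co-amenability of its dual. The arguments above do not address this question.

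\begin{thebibliography}{DCDR24}

\bibitem[AD87]{AD87} C. Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987).

\bibitem[AD95]{AD95} C. Anantharaman-Delaroche, \emph{Amenable correspondences and approximation properties for von Neumann algebras}, Pacific J. Math. \textbf{171} (1995).

\bibitem[ADH90]{ADH90} C. Anantharaman-Delaroche and J.-F. Havet, \emph{On approximate factorizations of completely positive maps}, J. Funct. Anal. \textbf{90} (1990).

\bibitem[Ara70]{Ara70} H. Araki, \emph{A remark on Bures distance function for normal states}, Publ. Res. Inst. Math. Sci. \textbf{6} (1970/71).

\bibitem[BS93]{BS93} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C$^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993).

\bibitem[BC22]{BC22} A. Bearden and J. Crann, \emph{Amenable dynamical systems over locally compact groups}, Ergodic Theory Dynam. Systems \textbf{42} (2022), arXiv:2004.01271.

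\bibitem[BO08]{BO08} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[Bur69]{Bur69} D. Bures, \emph{An extension of Kakutani's theorem on infinite product measures to the tensor product of semifinite $w^*$-algebras}, Trans. Amer. Math. Soc. \textbf{135} (1969).

\bibitem[Day57]{Day57} M. M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957).

\bibitem[DCDR24]{DCDR24} K. De Commer and J. De Ro, \emph{Approximation properties for dynamical W$^*$-correspondences}, Adv. Math. (2024), arXiv:2308.05024.

\bibitem[EK87]{EK87} E. G. Effros and A. Kishimoto, \emph{Module maps and Hochschild-Johnson cohomology}, Indiana Univ. Math. J. \textbf{36} (1987).

\bibitem[Haa75]{Haa75} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975).

\bibitem[KS15]{KS15} P. Kasprzak and P. M. So{\l}tan, \emph{Quantum groups with projection on von Neumann algebra level}, J. Math. Anal. Appl. \textbf{427} (2015).

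\bibitem[KV00]{KV00} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000).

\bibitem[KV03]{KV03} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003).

\bibitem[Mag22]{Mag22} B. Magajna, \emph{Which states can be reached from a given state by unital completely positive maps?}, arXiv:2207.01957.

\bibitem[Vae01]{Vae01} S. Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. \textbf{180} (2001).

\end{thebibliography}

\end{document}
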